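\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\LASH}{\mathrm{LASH}}
\newcommand{\DASH}{\mathrm{DASH}}
\newcommand{\SDASH}{\mathrm{SDASH}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\near}{\mathrm{near}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Closing the Wounds: Self-Healing of Distances, Cuts and Spectrum\\ with Constant Additive Degree Increase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks that repair themselves while an omniscient adversary inserts and deletes nodes. Known algorithms either keep the additive degree increase small and protect only connectivity or diameter, or protect distances and expansion but multiply degrees by a constant. We present a deterministic distributed algorithm, $\LASH$, that guarantees on every network that: 1) no degree grows by more than an additive constant; 2) no distance grows by more than a factor $O(\log n\log\log n)$; and 3) no cut and no Laplacian eigenvalue shrinks by more than a constant factor. Here $n$ bounds the number of nodes ever present. If degrees may grow by an additive $O(\log^{\varepsilon} n)$, the stretch becomes $O(\log n)$. $\LASH$ needs no setup phase and only joins nodes that border the same deleted region. It reconnects the network in constant time and sends an amortized $O(\log^2 n)$ short messages per lost edge.

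We also prove that, without a setup phase, such a degree bound forces repairs to reach distance $\Omega(\log\log n)$. Finally, we show that if repair cost and cuts are ignored, an additive increase of $14$ suffices for the optimal stretch $O(\log n)$.
\end{abstract}

\section{Introduction}

In December 2010 a software fault crashed about a quarter of the supernodes of the Skype network. The survivors took over their work, became overloaded and shut down in turn, and service was disrupted for about a day~\cite{skype}. A network that repairs itself has two duties that pull against each other. It must replace the short routes and the bandwidth that the lost nodes provided, and it must do so without burdening the nodes that remain.

Saia and Trehan~\cite{dash} made this tension precise. Their algorithm $\DASH$ keeps a network connected under adversarial deletions and adds at most $2\log n$ to any degree. They asked whether short paths can be protected as well, and gave experimental evidence that a heuristic, $\SDASH$, keeps both the degree increase and the stretch logarithmic. Later algorithms do protect distances and expansion~\cite{fg,xheal}, but they give up the additive bound: a hub may end with several times as many links as it started with. In this paper we show that this sacrifice is unnecessary. A constant number of extra links per node protects all distances, all cuts and the whole spectrum at once.

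\medskip\noindent
{\bf Our Model:} We use the insert, delete and repair model of~\cite{fg}, with a locality rule added. The network starts as a connected simple graph. In each step an adversary, who sees everything, either deletes a node or inserts a node with edges to a nonempty set of live nodes. The algorithm then repairs the network. At least one node always stays alive. The nodes know an upper bound $n\ge4$ on the number of nodes ever present, and names have $O(\log n)$ bits. Logarithms are to base $2$.

Let $G$ be the graph of all nodes and edges that the adversary has supplied, including the \emph{dead} (deleted) nodes. It is the network we would have had without deletions. Let $H$ be the actual network on the live nodes. The algorithm must keep every edge of $G$ between live nodes. It may add \emph{healing edges}, and may later drop them. Parallel edges are allowed, and count separately in degrees and in cuts. They are needed: if two nodes survive the loss of many common neighbors, nothing else can preserve the cut between them.

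A \emph{wound} is a connected component of the subgraph of $G$ induced by the dead nodes. An algorithm is \emph{wound-local} if every healing edge joins two nodes that are adjacent in $G$ to the same wound. These are exactly the pairs that could have become linked by repeatedly joining the neighbors of deleted nodes, which is the rule of~\cite{dash}. Some such restriction is needed. As noted in~\cite{ft}, an unrestricted healer could ignore the network and install one balanced tree on all the nodes.

There is no setup phase, and only the neighbors of a deleted node learn of its deletion. A node may send a message of $O(\log n)$ bits to any node whose name it knows, over a temporary connection. Local computation is unlimited, as in~\cite{ft,fg}. Each node keeps a \emph{table} with $O(1)$ names and counters per incident edge of $G$. As in~\cite{dash,fg}, neighbor-of-neighbor information is assumed to be available and is not charged for. For us this means that the neighbors of a deleted node know its table.

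\medskip\noindent
{\bf Our Results:} We introduce $\LASH$ (\emph{Local Additive Self-Healing}), given as Algorithm~\ref{alg:lash} in Section~\ref{sec:lash}. It has an integer parameter $k\ge2$. For a multigraph $\Gamma$ and a real function $f$ on its nodes, the \emph{energy} of $f$ is
\[
\En_\Gamma(f)=\sum_{uv\in E(\Gamma)}(f(u)-f(v))^2 .
\]
This is the quadratic form of the Laplacian. When $f$ takes only the values $0$ and $1$, it is the size of a cut.

\begin{theorem}\label{thm:main}
$\LASH$ is deterministic and wound-local. For an absolute constant $C$, it has the following properties after every repair, under any sequence of insertions and deletions.
\begin{enumerate}
\item A live node of degree $d$ in $G$ has degree at most $d+\min\{Ck,14d\}$ in $H$.
\item All live nodes $u,v$ satisfy $\dist_H(u,v)\le C\log n\,\bigl(1+\frac{\log\log n}{\log k}\bigr)\dist_G(u,v)$.
\item Every real function $f$ on the live nodes has an extension $\tilde f$ to all nodes of $G$, taking no new values, with $\En_G(\tilde f)\le C\,\En_H(f)$.
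\item The latency to reconnect is $O(1)$. If $t$ edges of $G$ have a dead endpoint, then all repairs so far have used $O(t\log^2 n)$ messages and rounds in total.
\end{enumerate}
\end{theorem}

With $k=2$, degrees grow by an additive constant and the stretch is $O(\log n\log\log n)$. With $k=\lceil\log^{\varepsilon}n\rceil$ for a fixed $\varepsilon>0$, the stretch is $O(\log n)$ and the degree increase is asymptotically smaller than that of $\DASH$ when $\varepsilon<1$. Deleting the center of a star shows that stretch $\Omega(\log n)$ is unavoidable for any algorithm that multiplies degrees by at most a constant~\cite{fg}. Property 3 has the following consequences. In each of them, $G$ is allowed to use its dead nodes.

\begin{corollary}\label{cor:main}
After every repair, with absolute constants throughout:
\begin{enumerate}
\item the maximum flow in $H$ between any two disjoint sets of live nodes is at least a constant fraction of that in $G$;
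\item the edge expansion and the conductance of $H$ are at least a constant fraction of those of $G$;
\item for every $i$ up to the number of live nodes, the $i$th smallest Laplacian eigenvalue of $H$ is at least a constant fraction of that of $G$, and effective resistances between live nodes grow by at most a constant factor;
\item any demands between live nodes that can be fractionally routed in $G$ with congestion $1$ can be fractionally routed in $H$ with congestion $O(\log n)$.
\end{enumerate}
\end{corollary}

Saia and Trehan also asked whether information really has to be propagated in order to keep degrees small. In Section~\ref{sec:lower} we show that, for a constant increase, it does. An algorithm has \emph{radius} $\rho$ if each repair reads and changes only the states and edges of nodes within distance $\rho$ of the deleted node.

\begin{theorem}\label{thm:lower}
Suppose a deterministic wound-local algorithm with no setup phase has radius $\rho\ge1$, keeps every network of at most $n$ nodes connected, and raises no degree by more than $\Delta$. Then $\log n\le(\Delta+3)^{O(\rho)}$. In particular, $\Delta=O(1)$ requires $\rho=\Omega(\log\log n)$.
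\end{theorem}

Theorem~\ref{thm:main} has limitations. Its message and time bounds are amortized, its constants are very large, and its local computation uses exhaustive search. Wound-locality is weaker than requiring each new edge to join current neighbors of the node just deleted. Finally, for constant $k$ the stretch is a factor $\log\log n$ above the lower bound. Section~\ref{sec:optimal} shows that this factor is not forced by the degree bound or by locality.

\begin{theorem}\label{thm:optimal}
For every $G$ and every set of dead nodes, there is a wound-local set of healing edges that raises no degree by more than $14$ and gives stretch at most $20\lceil\log n\rceil$.
\end{theorem}

\medskip\noindent
{\bf Related Work:} The Forgiving Tree of Hayes, Rustagi, Saia and Trehan~\cite{ft} adds at most $3$ to any degree and repairs in constant time. It protects the diameter but not individual distances or cuts, needs a setup phase, and does not handle insertions. Like $\LASH$, it drops healing edges and uses nodes other than the neighbors of the deleted node, so the logarithmic lower bound of~\cite{dash} does not apply to it. The Forgiving Graph of Hayes, Saia and Trehan~\cite{fg} achieves stretch $O(\log n)$ with good worst-case repair costs, but multiplies degrees by a constant. Xheal, by Pandurangan and Trehan~\cite{xheal}, also multiplies degrees by a constant, and in addition keeps the expansion above the smaller of a constant and its original value. It is randomized, and its adversary may not see the random choices. Das Sarma and Trehan~\cite{edgepres} made Xheal keep all original edges. They asked whether the spectrum can be maintained with some slack, and whether randomness can be avoided. Theorem~\ref{thm:main} answers both questions positively. The algorithms of~\cite{dex,dsv} maintain one particular expander under churn, rather than the properties of an arbitrary given network. Dynamic spanners and sparsifiers against adaptive adversaries~\cite{bernstein,bss} control the total number of edges, whereas we must control each degree up to an additive constant.

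Several of our tools come from earlier work. Simulating one virtual node per lost edge is from~\cite{fg}, and replacing dead nodes by expanders is from~\cite{xheal}. Our batch trees are healed in the manner of~\cite{ft}. The levels and their potential function follow Bhattacharya, Henzinger, Nanongkai and Tsourakakis~\cite{bhnt}. Finding an expanding subgraph by maximizing a density goes back to Koml\'os and Szemer\'edi~\cite{ks}; see also~\cite{ss}. The passage from expansion to effective resistance is as in~\cite{aalg}, and thinning a graph of small resistances by the theorem of Marcus, Spielman and Srivastava~\cite{mss} is as in~\cite{ho}. What is new is the system of ranks and batches, in which the degree freed at each node pays for the structure kept at that same node, and in which later deletions never force a batch to be undone.

\medskip\noindent
{\bf Table of Contents:} Section~\ref{sec:lash} describes $\LASH$ and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:optimal} proves Theorem~\ref{thm:optimal}. Section~\ref{sec:conclusions} lists open problems.

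\section{$\LASH$: An Algorithm for Self-Healing}\label{sec:lash}

In brief, $\LASH$ connects the nodes around a dead region by an expander. An expander needs several edges per node, while a lost neighbor frees only one. We therefore match the lost edges in pairs, and let one node of each pair pay for both. While the graph of pairs is sparse, the payments can be spread so that each node makes only $O(k)$ of them. Where it is dense, it is so redundant that we can permanently give up about one lost edge per pair. The degree freed in this way pays for what is kept.

\subsection{$\LASH$: Local Additive Self-Healing}

\noindent{\bf Ports and scars.} An edge of $G$ is \emph{intact} while both its ends are alive. When one end dies, the edge becomes a \emph{port}, \emph{owned} by the live end. The algorithm may \emph{retire} a port, after which the edge is ignored forever. If the owner of a port dies, the edge is \emph{buried}. A \emph{scar} is a connected component of the graph formed by the dead nodes and the buried edges. Each scar lies inside a wound, and scars only grow and merge. A port belongs to the scar containing its dead end.

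Each port has a \emph{rank} in $\{0,\dots,8\}$, initially $0$. To \emph{promote} a port is to add $1$ to its rank. Ports of rank $8$ are never retired. A port of rank $j<8$ is either in a \emph{pair} or is a \emph{single}. A pair consists of two ports with the same scar, the same rank and different owners. Each scar has at most one single of each rank.

Whenever a port $p$ of rank $j<8$ is created, is promoted to rank $j$, or loses its partner, we \emph{match} it as follows. If its scar has no single of rank $j$, then $p$ becomes that single. Otherwise let $p'$ be the single. If $p$ and $p'$ have different owners, they form a pair. If they have the same owner, we retire $p$ and promote $p'$.

We regard a pair as an edge between its two owners. The pairs of rank $j$, over all scars, form a loopless multigraph $P_j$ on the live nodes. One owner of each pair is its \emph{payer}.

\medskip\noindent{\bf The edges of a scar.} Fix graphs $Y_i$ on $2^i$ vertices, of maximum degree at most $3$, whose Laplacian spectral gaps (for $i\ge1$) are bounded below by a positive constant~\cite{hlw}. Call $\{2^i,\dots,2^{i+1}-1\}$ \emph{row} $i$. Put a copy of $Y_i$ on row $i$, and join each integer $a\ge2$ to its \emph{parent} $\lfloor a/2\rfloor$. Let $X_m$ be the subgraph induced by $\{1,\dots,m\}$. It has maximum degree at most $6$ and diameter at most $2\log m$.

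A scar has one \emph{seat} for each of its ports of rank $8$, \emph{hosted} by the owner, and one seat for each of its pairs, hosted by the payer. The seats are numbered $1,\dots,m$. The healing edges of the scar are the following, with loops omitted.
\begin{itemize}
\item The hosts of two seats are joined if the seats are adjacent in $X_m$.
\item The two owners of each pair are joined.
\item If $m\ge1$, the owner of each single is joined to the host of seat $1$. If $m=0$, the owner of the single of highest rank is joined to the owners of the other singles.
\end{itemize}

\noindent{\bf Batches.} Put $r=600$ and $R=c_0\log n\,(1+\log\log n/\log k)$, where $c_0$ is a large absolute constant. A \emph{batch} in $P_j$ consists of two multigraphs $Q\subseteq F\subseteq P_j$ on the same nonempty node set, such that $F$ has minimum degree at least $5$, $Q$ has diameter at most $R$, and
\begin{equation}\label{eq:batch}
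\frac1{2r}\,\En_F(f)\le\En_Q(f)\le\frac2r\,\En_F(f)\qquad\text{for every }f .
\end{equation}
To \emph{process} a batch, we dissolve its pairs as follows. Both ports of each pair in $Q$ jump to rank $8$. The other pairs of $F$ are oriented, by an Euler tour argument, so that in-degree and out-degree differ by at most $1$ at each node. In each of these pairs the port of the tail is retired and the port of the head is promoted.

We also build a \emph{batch tree}. Let $\tau$ be a breadth-first spanning tree of $Q$, and let $|\tau_v|$ be the size of the subtree of $v$. We make $\tau$ binary. A node with at most one child stays as it is. A node $v$ with children $c_1,\dots,c_q$, where $q\ge2$, is replaced by $q-1$ vertices forming a binary tree, from which $c_i$ hangs at depth at most $\lceil\log(|\tau_v|/|\tau_{c_i}|)\rceil$. Kraft's inequality shows that this is possible. Call the result $T$, and say that $v$ \emph{owns} the vertices that represent it. Then $v$ owns at most $\deg_Q(v)$ vertices. The logarithms telescope, so $T$ has depth at most $R+\log n$.

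A vertex of $T$ is dead if its owner is. At any later time, let $T^*$ be obtained from $T$ by repeatedly removing dead leaves and bypassing dead vertices that have one child. Every dead vertex of $T^*$ has two children. A live vertex is hosted by its owner. To find the host of a dead vertex, step to its right child, then to left children until a live vertex is reached, and take the owner of that vertex. The hosts of adjacent vertices of $T^*$ are joined by a healing edge, again omitting loops.

The network $H$ consists of the intact edges, the edges of all scars and the edges of all batch trees.

\medskip\noindent{\bf Levels.} Let $D=8D_0k$, where $D_0$ is the constant of Lemma~\ref{lem:batch} below, and let $h=\lfloor\log n\rfloor+1$. The following is done separately in each $P_j$. Every node $v$ has a \emph{level} $\ell(v)\in\{0,\dots,h\}$, initially $0$. The level of a pair is the smaller of the levels of its owners, and its payer is an owner with that level. Let $\up(v)$ count the pairs at $v$ of level $\ell(v)$, and let $\near(v)$ count those of level at least $\ell(v)-1$. There are three rules.
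\begin{description}
\item[Raise:] If $\ell(v)<h$ and $\up(v)>4D$, increase $\ell(v)$ by $1$.
\item[Lower:] If $\ell(v)>0$ and $\near(v)<D$, decrease $\ell(v)$ by $1$.
\item[Settle:] Suppose that neither rule above applies anywhere in $P_j$, and that $\ell(v)=h$. Put $S_0=\{v\}$. Each node $u$ of $S_i$ that has not yet done so names $D$ of the pairs counted by $\near(u)$. Let $S_{i+1}$ be the set of owners of all pairs named so far. Stop at the first $i$ with $|S_{i+1}|\le2|S_i|$, and let $M$ be the set of named pairs. While at least $|M|/2$ of these pairs remain, find a batch among them and process it.
\end{description}

\begin{algorithm}[h]
\caption{{\bf LASH:} Local Additive Self-Healing}\label{alg:lash}
\begin{algorithmic}[1]
\STATE An inserted node keeps its edges and takes level $0$ in every $P_j$.
\STATE \emph{When a node $x$ is deleted, do the following.}
\STATE Number the edges that $x$ had in $H$ as $1,\dots,m$, and join their other ends by a temporary copy of $X_m$, called the \emph{patch}. The neighbor of $x$ with the smallest name becomes the \emph{coordinator}, and carries out the remaining steps by sending messages.
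\STATE Merge $x$ and all scars in which $x$ owned ports into one scar. The old scar with the most seats keeps its numbering, the other seats are appended, and the singles are matched again.
\STATE Bury the ports of $x$, and match their former partners. Update the batch trees that contain $x$.
\STATE Turn the intact edges of $x$ into ports of rank $0$, and match them.
\WHILE{Raise, Lower or Settle applies in some $P_j$}
\STATE Apply it.
\ENDWHILE
\STATE Install all changes to the healing edges, and remove the patch.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

Throughout, $t$ is the number of edges of $G$ with a dead endpoint, which is also the number of ports ever created. For a node set $S$ in a multigraph, $\vol(S)$ is the sum of its degrees and $\partial S$ is the set of edges leaving it.

We use the following theorem of Marcus, Spielman and Srivastava~\cite[Corollary~1.5]{mss}. \emph{If vectors $w_1,\dots,w_m$ satisfy $\sum_i w_iw_i^{*}=I$ and $\|w_i\|^2\le\eta$ for all $i$, then for every positive integer $r$ they can be split into $r$ classes so that in each class $\|\sum w_iw_i^{*}\|\le(1/\sqrt r+\sqrt\eta)^2$.}

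\begin{lemma}\label{lem:batch}
There is an absolute constant $D_0$ such that every subgraph $P$ of $P_j$ with $N\ge1$ nodes and $m\ge D_0kN$ pairs contains a batch.
\end{lemma}

\begin{proof}
Put $\alpha=\min\{1/2,\log k/\log m\}$, so that $m^\alpha\le k$. The function
\[
\psi(y)=y^{1-\alpha}+y^{3/4-\alpha}
\]
is increasing and concave, with $\psi(0)=0$. Choose a nonempty subgraph $F$ of $P$ that maximizes $\psi(|E(F)|)/|V(F)|$. Say $F$ has $\mu$ edges and $\nu$ nodes, and put $\theta=\psi(\mu)/\nu$. Degrees, volumes and boundaries below are taken in $F$.

\emph{Minimum degree.} Removing a node of degree $\delta$ gives $\psi(\mu-\delta)\le(1-1/\nu)\psi(\mu)$ by maximality. Concavity gives $\psi(\mu-\delta)\ge(1-\delta/\mu)\psi(\mu)$. Since $\psi(\mu)\le2\mu$, we get
\[
\delta\ge\frac\mu\nu\ge\frac\theta2\ge\frac{m^{1-\alpha}}{2N}\ge\frac{D_0}2 .
\]

\emph{Expansion.} We claim that every nonempty set $S$ with $y=\vol(S)\le\mu$ satisfies
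\begin{equation}\label{eq:iso}
|\partial S|\ge\frac y{21}\max\Bigl\{y^{-1/4},\ \min\bigl\{1,\alpha\ln(2\mu/y)\bigr\}\Bigr\}.
\end{equation}
Let $a$ and $b$ count the edges inside $S$ and inside its complement, and let $c=|\partial S|$. Then $y=2a+c$ and $a\le b$. If $c\ge a$, then $c\ge y/3$ and we are done. So assume $c<a$. By maximality and concavity,
\[
\psi(a)+\psi(b)\le\theta\nu=\psi(a+b+c)\le\psi(b)+(a+c)\psi'(b).
\]
Also $\psi'(b)\le(1-\alpha)b^{-\alpha}(1+\frac34a^{-1/4})$. Hence
\[
1+\frac ca\ge\frac{\psi(a)}{a\,\psi'(b)}\ge\frac{(b/a)^\alpha}{1-\alpha}\cdot\frac{1+a^{-1/4}}{1+\frac34a^{-1/4}}\ge1+\alpha\Bigl(1+\ln\frac ba\Bigr)+\frac{a^{-1/4}}7 .
\]
We have $y/3\le a\le y/2$ and $b\ge\mu/3$, so $b/a\ge2\mu/(3y)$. As $2\mu/y\ge2$, this gives $1+\ln(b/a)\ge\frac12\ln(2\mu/y)$, and \eqref{eq:iso} follows. In particular, $F$ is connected.

\emph{Resistances.} Let $g$ be the potential of a unit electrical current from $u$ to $v$ in $F$, so that the effective resistance is $g(u)-g(v)$. Choose a median $z_0$ such that the sets $\{g>z_0\}$ and $\{g<z_0\}$ both have volume at most $\mu$.

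For $z_0<z\le g(u)$, the set $S=\{g\ge z\}$ contains $u$ and not $v$. The potential drops across $\partial S$ are positive and sum to $1$, so at least half of them are at most $2/|\partial S|$. Lowering $z$ by $2/|\partial S|$ therefore adds at least $|\partial S|/2$ to the volume of $S$. Start at $z=g(u)$ and repeat this step until $z\le z_0$. While the volume lies in $[y,2y)$, \eqref{eq:iso} gives $|\partial S|\ge y^{3/4}/21$. So there are $O(y^{1/4})$ such steps, each lowering $z$ by $O(y^{-3/4})$. Summing over $y=2^iD_0/2$, $i\ge0$, gives $g(u)-z_0=O(D_0^{-1/2})$. The same bound holds for $z_0-g(v)$. We fix $D_0\ge10$ so large that all effective resistances in $F$ are at most $\eta=1/(36r^3)$.

\emph{Thinning.} Let $L$ be the Laplacian of $F$, acting on the vectors orthogonal to the constants. For each edge $uv$ take $w_{uv}=L^{-1/2}(\mathbf 1_u-\mathbf 1_v)$. These vectors satisfy $\sum w_{uv}w_{uv}^*=I$, and $\|w_{uv}\|^2$ is the effective resistance between $u$ and $v$. The theorem quoted above splits $E(F)$ into $r$ classes, each with energy at most
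\[
\frac1r\Bigl(1+\frac1{6r}\Bigr)^2\En_F\le\frac1r\Bigl(1+\frac1{2r}\Bigr)\En_F .
\]
Let $Q$ be one class. Subtracting the other $r-1$ classes from $F$ shows that $\En_Q\ge\En_F/(2r)$. This proves \eqref{eq:batch}.

\emph{Diameter.} By \eqref{eq:batch}, $Q$ contains at least a $1/(2r)$ fraction of every cut of $F$. Consider a ball of $Q$ whose volume $y$ in $F$ is at most $\mu$, and put $s=\ln(2\mu/y)$. By \eqref{eq:iso}, increasing the radius by $1$ multiplies $y$ by at least $1+\min\{1,\alpha s\}/(42r)$. Thus $s$ falls by $\Omega(\min\{1,\alpha s\})$. It is below $1/\alpha$ after $O(\log m)$ steps, and below $\ln2$ after $O(\alpha^{-1}\log(1/\alpha))$ more. At that point the ball has more than half the total volume, and any two such balls meet. Since $m\le n^2$, the diameter of $Q$ is at most $R$ when $c_0$ is large enough.
\end{proof}

\begin{lemma}\label{lem:levels}
The rule Settle is well defined, and every repair terminates. After a repair, each node pays for at most $4D$ pairs of each rank. In total, $O(t)$ pairs are formed, and $O(t\log n)$ messages suffice for all level changes, payer changes and explorations.
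\end{lemma}

\begin{proof}
Consider an application of Settle. The nodes of $S_i$ have level at least $h-i$. If the exploration has not stopped before step $i$, then $2^i\le|S_i|\le n$, so $i<h$. All nodes of $S_i$ therefore have positive level. Since Lower does not apply, each of them can name $D$ pairs. A pair is named at most twice, so at the end
\[
|M|\ge D|S_i|/2\ge D|S_{i+1}|/4 .
\]
While half of $M$ remains, there are at least $D_0k|S_{i+1}|$ pairs on the node set $S_{i+1}$, and Lemma~\ref{lem:batch} supplies a batch.

A pair disappears only when one of its ports is buried, is retired or changes rank. This happens at most $9$ times per port, so $O(t)$ pairs are ever formed. An exploration sends $O(D|S_i|)=O(|M|)$ messages and uses up more than $|M|/2$ pairs. All explorations together thus cost $O(t)$ messages.

For the levels in $P_j$, use the nonnegative potential
\[
\Phi=3D\sum_v\ell(v)+\sum_{uv\in P_j}\Bigl(2\bigl(h-\min\{\ell(u),\ell(v)\}\bigr)+[\ell(u)=\ell(v)]\Bigr).
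\]
It starts at $0$. A new pair adds at most $2h+1$, and removing a pair or a node does not increase it.

Raising $v$ lowers the term of each pair counted by $\up(v)$ by at least $1$, and changes no other pair's term. So $\Phi$ falls by at least $\up(v)-3D\ge\up(v)/4$. Lowering $v$ raises the term of each pair counted by $\near(v)$ by at most $2$, and changes no other pair's term. So $\Phi$ falls by more than $D$.

Both owners store the level of a pair. In either move, only the pairs just counted can change level or payer, and each needs $O(1)$ messages. Nodes whose counts change report to the coordinator if a rule now applies to them. The number of messages is therefore proportional to the fall in $\Phi$, which is $O(th)$ in total.

It follows that the loop terminates. When it does, no node has level $h$, so $\up(v)\le4D$ for all $v$. A node pays only for pairs counted by $\up(v)$.
\end{proof}

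\begin{lemma}\label{lem:X}
Every function $g$ on $X_m$ takes a value $c$ such that $\sum_{a=1}^m(g(a)-c)^2=O(\En_{X_m}(g))$.
\end{lemma}

\begin{proof}
Write $\En=\En_{X_m}(g)$. Let row $q$ be the last complete row, and let $\bar c$ be the mean of $g$ on it. Let $\sigma_i$ be the sum of $(g(a)-\bar c)^2$ over the vertices of $X_m$ in row $i$. The spectral gap of $Y_q$ gives $\sigma_q=O(\En)$. Comparing each vertex with its parent gives $\sigma_{q+1}\le4\sigma_q+2\En$.

For $a$ in a row $i<q$, and either child $a'$ of $a$,
\[
(g(a)-\bar c)^2\le\tfrac32(g(a')-\bar c)^2+3(g(a)-g(a'))^2 .
\]
Average over the two children and sum over all such $a$. This gives $\sum_{i<q}\sigma_i\le\frac34\sum_{i\le q}\sigma_i+\frac32\En$, so $\sum_{i<q}\sigma_i\le3\sigma_q+6\En$. Finally, let $c$ be a value of $g$ nearest to $\bar c$. Then $|g(a)-c|\le2|g(a)-\bar c|$ for every $a$.
\end{proof}

\begin{lemma}\label{lem:tree}
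At all times after a batch is processed, the following hold.
\begin{enumerate}
\item Either all nodes of the batch are dead and lie in one scar, or the scar of each dead node of the batch has a port owned by a live node of the batch.
\item The edges of the batch tree are wound-local. They give a node at most $6$ edges for each vertex of $T$ that it owns.
\item Any two live nodes of the batch are within distance $2(R+\log n)$ in $H$.
\item The death of a vertex of $T$ can be handled with $O(R)$ messages.
\end{enumerate}
\end{lemma}

\begin{proof}
The two ports of a pair $uv$ of $Q$ belong to one scar and are never retired. So if $u$ is dead, then $v$ either lies in the scar of $u$ or owns a port of that scar. Following $\tau$ from a dead node to the first live node gives part 1.

For the same reason, the owners of a connected set $Z$ of dead vertices of $T$ lie in one scar, and the owners of the live vertices adjacent to $Z$ have ports of that scar. An edge of $T^*$ that is not an edge of $T$ between live vertices is hosted at both ends by such owners, for a single set $Z$. An edge of $T$ between live vertices gives a loop or a pair of $Q$. This proves wound-locality.

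The walk that finds a host can be retraced uniquely from any vertex it reaches: climb while at a left child of a dead vertex, then climb once more. So each live vertex supplies the host of at most one dead vertex. Since $T^*$ has maximum degree at most $3$, part 2 follows. Part 3 holds because $T^*$ is no deeper than $T$.

When a vertex $y$ dies, $T^*$ changes in one of three ways. If $y$ has two children, it stays and needs a host. If it has one child, it is bypassed. If it is a leaf, it is removed, and its parent is bypassed if dead. Apart from $y$, a new host is needed only by a dead vertex whose walk ended at $y$ or passed through the bypassed parent. There are at most two of these. They and their new hosts are found by walking $O(R)$ steps in $T^*$.
\end{proof}

\begin{lemma}\label{lem:degree}
A live node of degree $d$ in $G$ has degree at most $d+14\min\{32D,d\}$ in $H$.
\end{lemma}

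\begin{proof}
Give a port of rank $j$ the \emph{budget} $b_j=(3/2)^j$. Note that $b_j\ge\max\{1,j\}$ and $25<b_8<26$. We claim that the budgets of the ports of a node $v$ sum to at most the number of dead neighbors of $v$ in $G$.

A new port adds $1$ to both quantities. Matching two ports of $v$ with each other replaces $2b_j$ by $\frac32b_j$. Now consider a batch in $P_j$ in which $v$ has degree $\varphi\ge5$ in $F$. Before it is processed, the ports of $v$ in $F$ have total budget $\varphi b_j$. Applying \eqref{eq:batch} to the indicator of $v$ gives $\deg_Q(v)\le\varphi/300$. At most $(\varphi+1)/2\le0.6\varphi$ of the other ports are promoted, and the rest are retired. The new total is at most
\[
0.6\varphi\cdot\tfrac32b_j+\tfrac{26}{300}\varphi\le\varphi b_j .
\]
This proves the claim.

Next we charge each healing edge at $v$ to a port of $v$. Recall that a scar has at most $8$ singles.
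\begin{itemize}
\item A single of rank $j$ accounts for at most $\max\{1,j\}\le b_j$ edges.
\item A port in a pair that $v$ does not pay for accounts for one edge.
\item A port of rank $8$ accounts for at most $6$ edges of $X_m$ and $8$ edges to singles. If it came from the graph $Q$ of a batch, we also charge to it at most one vertex of $T$, hence $6$ more edges. The total is at most $20\le b_8$.
\item A port in a pair that $v$ pays for accounts for at most $1+6+8\le b_j+14$ edges.
\end{itemize}
So the degree of $v$ is at most $d$ plus $14$ times the number of pairs it pays for. That number is at most $d$, and by Lemma~\ref{lem:levels} it is at most $8\cdot4D$.
\end{proof}

\begin{lemma}\label{lem:stretch}
All live nodes $u,v$ satisfy $\dist_H(u,v)=O(R)\cdot\dist_G(u,v)$.
\end{lemma}

\begin{proof}
A scar has at most $n^2$ seats, so the owners of any two of its ports are within distance $\Lambda=4\log n+2$ in $H$. Form $H^+$ from $H$ by adding a vertex for each scar, joined to the owners of its ports by edges of length $\Lambda$. Distances between live nodes are the same in $H^+$ as in $H$. For a node $z$ of $G$, let $z^*$ be $z$ if $z$ is alive, and the scar of $z$ otherwise.

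It suffices to show that $\dist_{H^+}(y^*,z^*)=O(R)$ for every edge $yz$ of $G$. This distance is at most $1$ for an intact edge, $0$ for a buried edge, and at most $\Lambda$ for a port.

Consider an edge $ua$ that was retired at rank $j$ while owned by $u$. At that moment another port $vb$ of the same scar was promoted to rank $j+1$. Scars only merge, so $a^*=b^*$. Either $u=v$, or $u$ and $v$ belong to a common batch. In both cases, parts 1 and 3 of Lemma~\ref{lem:tree} give $\dist_{H^+}(u^*,v^*)\le2(R+\log n)+2\Lambda$. Hence
\[
\dist_{H^+}(u^*,a^*)\le2(R+\log n)+2\Lambda+\dist_{H^+}(v^*,b^*).
\]
The edge $vb$ is now a port, is buried, or was retired at a rank greater than $j$. After at most $8$ uses of this inequality we reach an edge that is not retired.
\end{proof}

\begin{lemma}\label{lem:energy}
Every function $f$ on the live nodes has an extension $\tilde f$, taking no new values, with $\En_G(\tilde f)=O(\En_H(f))$.
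\end{lemma}

\begin{proof}
We make $\tilde f$ constant on each scar. If the scar has seats, give each seat the value of $f$ at its host, and use the value $c$ from Lemma~\ref{lem:X}. If it has only singles, use the value at the owner of the highest one. If it has no ports, use any value of $f$.

For an edge $e=yz$ of $G$, put $\nabla_e=(\tilde f(y)-\tilde f(z))^2$. Let $A$ be the sum of $\nabla_e$ over all current ports. We first show that
\begin{equation}\label{eq:ports}
A=O(\En_H(f)).
\end{equation}
In a scar without seats, the ports contribute exactly the energy of the scar's edges. In a scar with seats, Lemma~\ref{lem:X} bounds the contribution of the ports that host seats. Every other port has its own edge (possibly a loop) from its owner $u$ to the host $v$ of some seat, and each seat receives at most $9$ such edges. We then use $(f(u)-c)^2\le2(f(u)-f(v))^2+2(f(v)-c)^2$. Summing over scars gives \eqref{eq:ports}.

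It remains to account for the retired edges. Let $W_j$ be the sum of $\nabla_e$ over all edges that have had rank exactly $j$ at some time. Buried edges have $\nabla_e=0$, and edges of rank $8$ are never retired. So $W_8\le A$. For $j<8$, split the edges counted in $W_j$ into three classes.
\begin{itemize}
\item Edges that are still ports of rank $j$, were buried at rank $j$, or jumped from rank $j$ to rank $8$ as part of some $Q$. These contribute at most $A$.
\item Edges promoted to rank $j+1$. These contribute at most $W_{j+1}$.
\item Edges retired at rank $j$.
\end{itemize}
An edge $e$ in the third class, owned by $u$, was retired together with the promotion of an edge $e'$, owned by some $v$. Different edges $e$ have different partners $e'$. The dead ends of $e$ and $e'$ lay in one scar then, and so they do now. Therefore
\[
\nabla_e\le2\nabla_{e'}+2(\tilde f(u)-\tilde f(v))^2 .
\]
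The last term vanishes unless $uv$ was a pair in a batch $(F,Q)$. Inequality \eqref{eq:batch} holds for every function on the nodes of the batch, whether or not they are still alive. The two ports of each pair in $Q$ also have their dead ends in one scar. Thus
\[
\En_F(\tilde f)\le2r\,\En_Q(\tilde f)\le4r\sum_{e\text{ a port of a pair of }Q}\nabla_e .
\]
The edges in this sum have rank $8$, and no edge occurs in it for two different batches. So the third class contributes at most $2W_{j+1}+8rA$ in all. We conclude that
\[
W_j\le3W_{j+1}+(8r+1)A\qquad(0\le j<8),
\]
and hence $W_0=O(A)$. Every edge of $G$ is either intact, and so present in $H$, or is counted in $W_0$. The lemma now follows from \eqref{eq:ports}.
\end{proof}

\begin{lemma}\label{lem:latency}
The patch is installed in $O(1)$ rounds, and gives each node at most $6$ edges for each edge it lost. While it is in place, properties 2 and 3 of Theorem~\ref{thm:main} hold with larger constants.
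\end{lemma}

\begin{proof}
The neighbors of the deleted node $x$ know its table, so each can compute its own patch edges. All of them border the wound of $x$. No other edge of $H$ changes until the last step of the repair. A shortest path of the old network passes through $x$ at most once, and the patch replaces that passage by $O(\log n)$ edges. Given $f$ on the survivors, Lemma~\ref{lem:X} provides a value for $f(x)$ at which the energy of the lost edges is at most a constant times the energy of the patch. Now apply Lemma~\ref{lem:energy} to the old network.
\end{proof}

\begin{lemma}\label{lem:messages}
All repairs together use $O(t\log^2 n)$ messages and rounds.
\end{lemma}

\begin{proof}
The host of a seat stores its number and the hosts of the adjacent seats. The host of seat $1$ also stores $m$ and the singles. If $m=0$, the owner of the highest single stores the singles. During a repair, the coordinator stands in for the deleted node, using its table.

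From any port, any seat of the same scar is reached in $O(\log n)$ steps along parent and child links. Since $X_m$ is an induced subgraph of $X_{m+1}$, appending a seat changes $O(1)$ links. To remove a seat, we move the last seat into its place. Each of these operations costs $O(\log n)$ messages, and so does matching a port or identifying its scar. Changing the host of a seat costs $O(1)$.

By Lemma~\ref{lem:levels}, $O(t)$ seats are ever created or removed. A port is matched when it is new, is promoted, loses its partner, or is a single of a merged scar. A deletion merges at most one old scar per buried port, so there are $O(t)$ match operations.

To count the seats moved in merges, consider $\sum m\log m$, summed over scars with $m\ge1$ seats. The scar of a moved seat at least doubles its number of seats, so a merge raises this sum by at least the number of seats moved. Only removing a seat lowers the sum, and it does so by $O(\log n)$. The sum is always $O(t\log n)$. So $O(t\log n)$ seats are moved, at a total cost of $O(t\log^2 n)$.

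The batch trees have $O(t)$ vertices in all. Building and updating them costs $O(tR)=O(t\log n\log\log n)$ messages, by Lemma~\ref{lem:tree}. Levels and explorations cost $O(t\log n)$, by Lemma~\ref{lem:levels}. Patches cost $O(t)$, by Lemma~\ref{lem:degree}. The coordinator works sequentially, so the same bounds hold for rounds.
\end{proof}

\subsection{Completing the proofs}

The edges of a scar are wound-local because a scar lies inside a wound, and the edges of batch trees are wound-local by Lemma~\ref{lem:tree}. The four properties in Theorem~\ref{thm:main} are Lemma~\ref{lem:degree} (with $D=O(k)$), Lemma~\ref{lem:stretch}, Lemma~\ref{lem:energy}, and Lemmas~\ref{lem:latency} and~\ref{lem:messages}. This proves the theorem.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply property 3 to a function with values $0$ and $1$. It shows that every cut of $H$ extends to a cut of $G$ with at most $C$ times as many edges. Part 1 follows by the max-flow min-cut theorem. Each side of the extended cut has at least as many nodes as before, and at least $1/15$ of the volume, by property 1. This gives part 2.

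For part 3, let $\bar f$ be the extension of $f$ of least energy in $G$. It is linear in $f$, and satisfies $\En_G(\bar f)\le C\En_H(f)$ and $\|\bar f\|\ge\|f\|$. The eigenvalue bound follows from the Courant--Fischer theorem. The resistance bound follows because the reciprocal of the resistance between $u$ and $v$ is the least energy of a function with $f(u)=1$ and $f(v)=0$.

For part 4, every cut of $H$ has at least $1/C$ times as many edges as the demand it separates. If every cut of an $n$-node graph has at least as many edges as the demand it separates, then the demands can be fractionally routed with congestion $O(\log n)$~\cite{llr,ar}. Apply this to the demands divided by $C$.
\end{proof}

\section{A lower bound on wound-local algorithms}\label{sec:lower}

$\LASH$ sometimes explores far from the deleted node before it gives up a port. We now show that some such exploration is needed. A healer that sees no cycle must reconnect every wound separately, and on a graph of large girth this costs too much degree.

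Distances in the definition of radius are measured in the network just before the deletion. Having no setup phase means that the initial state of a node depends only on $n$ and on the named graph within distance $2$ of it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $d=\Delta+3$, $\chi=d^{4\rho+1}$ and $s=4\rho\chi+4$. Erd\H os and Sachs~\cite{es} showed that for all $d,g\ge3$ there is a $d$-regular graph of girth at least $g$ with $d^{O(g)}$ nodes. Taking a component of its bipartite double cover, we obtain a connected $d$-regular bipartite graph $G$ of girth greater than $2s+1$, with $d^{O(s)}$ nodes. Let $A$ and $B$ be its sides. We show that the algorithm fails on $G$. It follows that $n<|V(G)|$, and so $\log n\le d^{O(\rho)}$.

Color $A$ greedily with $\chi$ colors, so that nodes of the same color are more than $4\rho$ apart. The adversary deletes all of $A$, one color at a time. Every wound is a single node, so every edge of the network joins nodes within distance $2$ in $G$. The repair at $a\in A$ therefore involves only nodes within distance $2\rho$ of $a$ in $G$, and repairs of the same color involve disjoint sets of nodes. By induction, after $i$ colors the state and edges of a node depend only on the named and colored graph within distance $4\rho i+2$ of it.

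Fix $a\in A$, and let $G_a$ be the subgraph induced by the nodes within distance $s$ of $a$. It is a tree. Run the algorithm on $G_a$, with the same names and the same order of deletions. The neighbors of $a$ end with the same edges as they do in $G$. In $G_a$, the $d$ neighbors of $a$ lie in different components of $G_a-a$, and only healing edges among these neighbors can join those components. Connectivity thus forces at least $d-1$ such edges.

This holds for every $a\in A$. No edge is counted twice, since two nodes of $B$ have at most one common neighbor. The final network on $B$ thus has at least $(d-1)|A|=(d-1)|B|$ edges. Some node has degree at least $2d-2=d+\Delta+1$, a contradiction.
\end{proof}

\section{Optimal stretch with small constants}\label{sec:optimal}

If we ask only for short paths, and allow the healing edges to be recomputed from scratch, then ranks and batches can be replaced by a girth argument like that for greedy spanners~\cite{addjs}.

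\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Put $L=\lceil\log n\rceil$. We build an auxiliary graph $\Gamma$ whose vertices are the live nodes and some seats. Consider in any order each live node $v$ and each wound $w$ adjacent to it. If $w$ already has seats and $v$ is within distance $20L$ of seat $1$ of $w$ in $\Gamma$, do nothing. Otherwise give $w$ its next seat $a$, join it to seat $\lfloor a/2\rfloor$ of $w$ if $a>1$, and join it to $v$, its \emph{owner}.

A node owns at most one seat per wound, so all seats of a wound are within distance $L$ of its seat $1$. Every cycle closed by a new seat is therefore longer than $19L$. At the end, any two live nodes adjacent to a common wound are within distance $40L$ in $\Gamma$.

In each wound, pair seats $2i$ and $2i+1$ whenever both exist, and regard the pair as an edge between their owners. It corresponds to a path of length $4$ in $\Gamma$ through seat $i$, and these paths are edge-disjoint. So the graph of pairs has no cycle of length at most $4L$. A graph of minimum degree at least $3$ on at most $n$ nodes has a cycle of length at most $2\log n+2\le4L$. Hence every subgraph of the graph of pairs has a node of degree at most $2$, and the pairs can be oriented with out-degree at most $2$.

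The tail of a pair hosts both its seats. In a wound with at least three seats, seat $1$ goes to the host of seat $2$, and an unpaired last seat goes to the host of its parent. In a wound with at most two seats, the owner of seat $1$ hosts them all. The healing edges are the images of the edges of $\Gamma$ when each seat is replaced by its host, with loops omitted. They are wound-local.

A node receives at most one edge for each seat it owns, and it owns at most as many seats as it has dead neighbors. Each pair it hosts brings at most $7$ more edges. One goes to the other owner. At most two go to the parent seat or, if that is seat $1$, to its owner. At most four go to child seats, an unpaired child being replaced by its owner. So no degree grows by more than $14$.

Finally, each passage of a path of $G$ through a wound has length at least $2$, and can be replaced by a walk of length at most $40L$.
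\end{proof}

\section{Conclusions and future work}\label{sec:conclusions}

We have shown that a network under adversarial attack can keep all its cuts and Laplacian eigenvalues from shrinking by more than a constant factor, and all its distances from growing by more than a nearly optimal factor, while no node gains more than a constant number of links. The algorithm is deterministic, needs no setup, and places links only around the damage.

Several questions remain. Can one efficient algorithm combine constant additive degree increase with stretch $O(\log n)$? It would suffice to prove Lemma~\ref{lem:batch} for constant $k$ with diameter $O(\log n)$. Can the amortized bounds be made worst-case? Can the local computation be made polynomial? The partition step now has polynomial-time algorithms~\cite{ej}, but we still find the subgraph $F$ by exhaustive search. Finally, how much of Theorem~\ref{thm:main} survives under the stricter rule of~\cite{dash}, where each new edge must join current neighbors of the node just deleted?

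\end{document}
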